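# The tree-width of Euclidean (1+ε)-spanners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchin, Rehs and Scheele determined the worst-case dilation of spanners of tree-width $k$ on $n$ points in $\mathbb R^d$ for $k\le n^{1-1/d}$. We extend the trade-off to larger $k$. In the plane, the worst-case tree-width needed for dilation $1+\varepsilon$ is $\sqrt n\,\varepsilon^{-2/3+o(1)}$ whenever $n\ge\varepsilon^{-4/3}$. So the optimal dilation, which is $\Theta(n/k^2)$ up to $k=\sqrt n$, continues as $1+(n/k^2)^{3/4+o(1)}$. In dimension $d$ we determine the exponent of $1/\varepsilon$ to within $2/(3d)$.

## 1. Introduction

A *$t$-spanner* of a finite set $P\subset\mathbb R^d$ is a graph on $P$, with Euclidean edge lengths, in which any two points $p,q$ are joined by a path of length at most $t|pq|$. The dimension $d\ge2$ is fixed. Let $t_d(n,k)$ be the least $t$ such that every $n$-point set has a $t$-spanner of tree-width at most $k$.

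### Previous results

Buchin, Rehs and Scheele [3] proved that
$$t_d(n,k)=\Theta\big(n/k^{d/(d-1)}\big)\qquad\text{for }k\le n^{1-1/d}.$$
Their spanner has bounded degree and is computed in $O(n^2\log n)$ time, or $O(n\log n)$ time in the plane. They later proved the same bound, in the same range, for path-width, branch-width and cut-width [4].

Larger $k$ corresponds to dilation $1+\varepsilon$ with $\varepsilon\to0$. Here Abam and Har-Peled [1] constructed $(1+\varepsilon)$-spanners with a separator of size $O(n^{1-1/d}\varepsilon^{-d})$. Le and Than [9], extending a planar result of Eppstein and Khodabandeh [7], proved a separator theorem that gives the greedy spanner tree-width $O(n^{1-1/d}\varepsilon^{1-2d})$. I know of no earlier lower bound in which the coefficient of $n^{1-1/d}$ grows with $1/\varepsilon$.

### New results

**Theorem 1.** Fix $d\ge2$ and $\eta>0$.

**(a)** For $0<\varepsilon\le1$, every $n$-point set in $\mathbb R^d$ has a $(1+\varepsilon)$-spanner with $O(n\varepsilon^{1-d})$ edges and tree-width $O(n^{1-1/d}\varepsilon^{-1})$. For $d=2$ the tree-width is $O(\sqrt n\,\varepsilon^{-2/3-\eta})$. The same bounds hold for path-width and tree-depth, and the spanner can be computed in polynomial time.

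**(b)** For all sufficiently small $\varepsilon$ and all $n\ge\varepsilon^{-(d-2/3)}$, there is an $n$-point set in $\mathbb R^d$ whose $(1+\varepsilon)$-spanners all have tree-width
$$\Omega\big(n^{1-1/d}\,\varepsilon^{-1+\frac{2}{3d}+\eta}\big).$$

Solving for $\varepsilon$ extends the theorem of [3].

**Corollary 2.** Fix $\eta,\zeta>0$ and put $\lambda=n/k^{d/(d-1)}$. For large $n$ and $n^{1-1/d}\le k\le n^{1-\zeta}$,
$$\Omega\big(\lambda^{\frac{d-1}{d-2/3}+\eta}\big)\le t_d(n,k)-1\le O\big(\lambda^{\frac{d-1}{d}}\big).$$
In the plane the exponents match:
$$\Omega\big((n/k^2)^{3/4+\eta}\big)\le t_2(n,k)-1\le O\big((n/k^2)^{3/4-\eta}\big).$$

For $d\ge3$ a gap remains. The number of edges in (a) is worst-case optimal [8], so the degree cannot be bounded independently of $\varepsilon$.

In the original range $k\le n^{1-1/d}$ the dilation of [3] is already optimal. There we reduce the running time from $O(n^2\log n)$ to $O(n\log^dn)$ in every dimension (Section 5).

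### Methods

The planar upper bound adapts the incidence method of Cohen, Pohoata and Zakharov [6]. We use their phase-space boxes, direction-stability estimate and high–low inequality. Their theorem concerns tubes around whole lines, whereas we need one-sided parabolic regions. We give a self-contained proof, with a short random-walk argument in place of their analysis of Lipschitz functions.

The lower bound develops Pohoata's trace-zero construction for the minimal distance problem [10] into a multi-scale construction, from which we build a highly connected graph of forced edges.

## 2. From hubs to spanners

Let $g_d(\varepsilon)$ be the least $g$ with the following property. Every finite subset $A$ of a unit ball contains at most $g$ *hubs* such that, for all $p\in A$ and all $q\in\mathbb R^d$ with $|pq|\ge10$, some hub $z$ satisfies
$$|pz|+|zq|\le|pq|+\varepsilon.$$
An $\varepsilon/2$-net of $A$ shows that $g_d(\varepsilon)=O(\varepsilon^{-d})$.

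Tree-depth is an upper bound for path-width and tree-width. It equals the maximum over connected components, and adding a vertex raises it by at most one. The next proof uses sphere separators, as in [1, 9].

**Lemma 3.** Let $g\ge g_d(\varepsilon)$. Every $n$-point set $P$ carries a graph of tree-depth $O(n^{1-1/d}g^{1/d})$ in which any two points $p,q$ are joined by a path with at most two edges and length at most $(1+\varepsilon)|pq|$.

*Proof.* Put $c=9^d$. If $n\le2cg$, use the complete graph. Otherwise let $B(o,R)$ be a smallest closed ball centred in $P$ that contains at least $n/(2c)$ points. The points in $B(o,2R)$ are covered by $c$ balls of radius $R/2$ centred in $P$, so there are at most $n/2$ of them.

Put $m=\lceil(n/g)^{1/d}\rceil$ and $\theta=R/m$. For some $\rho\in\{R+\theta,R+2\theta,\dots,2R\}$, at most $n/m$ points satisfy $\rho-\theta<|op|\le\rho$. Declare these points hubs.

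For each $i\ge0$, cover the points with $2^i\theta\le\rho-|op|<2^{i+1}\theta$ by $O((m/2^i)^{d-1})$ balls of radius $2^i\theta/10$. Choose at most $g$ hubs in each ball, using the rescaled definition of $g_d$. The total number of hubs is
$$O(n/m+gm^{d-1})=O(n^{1-1/d}g^{1/d}).$$

Join every hub to every point. This handles all pairs containing a hub. It also handles all other pairs separated by the sphere of radius $\rho$, since $|pq|\ge\rho-|op|$ for $p$ inside and $q$ outside.

Recurse on the non-hubs inside the sphere and on the points outside. Each set has at most $(1-1/(2c))n$ points, so the tree-depth is bounded by a geometric series. ∎

To make this graph sparse, take a standard $(1+\varepsilon)$-spanner with $O(n\varepsilon^{1-d})$ edges, such as a Yao graph, and keep only the paths that Lemma 3 provides for its edges. The dilation is at most $(1+\varepsilon)^2$, and we rescale $\varepsilon$.

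Theorem 1(a) therefore follows once we show that $g_2(\varepsilon)\le\varepsilon^{-4/3-o(1)}$, with hubs computable in time polynomial in $n$ and $1/\varepsilon$. (If $\varepsilon<1/n$, the complete graph satisfies (a).)

## 3. Hubs in the plane

Regard $\omega=(x,y,s)$ as a point $(x,y)$ together with a slope $s$. Put
$$e(\omega,\omega')=y'-y-s(x'-x).$$
Say that $\omega'$ *serves* $\omega$ if
$$x'\ge x\quad\text{and}\quad|e(\omega,\omega')|\le\varepsilon+\sqrt{\varepsilon(x'-x)}.$$

**Theorem 4.** Fix $\eta>0$ and let $\varepsilon$ be sufficiently small. Every nonempty $X\subset[0,1)^3$ with $|X|\le\varepsilon^{-4}$ has an element that serves at least $\varepsilon^{4/3+\eta}|X|$ elements of $X$.

*Theorem 4 gives the hub bound.* Scale $A$ by $1/3$, so that $|pq|\ge3$. Treating eight classes of directions separately, we may assume that $A\subset[0,1)^2$ and that $q-p$ is a positive multiple of $(1,s)$ with $0\le s\le1$.

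Let $X$ be the product of an $\varepsilon$-net of $A$ with $\varepsilon\mathbb Z\cap[0,1)$, so $|X|=O(\varepsilon^{-3})$. Repeatedly pick an element that serves the most unserved elements. By Theorem 4, all of $X$ is served after $O(\varepsilon^{-4/3-\eta}\log(1/\varepsilon))$ picks. Take the underlying points as hubs.

Given $p$ and $q$, let $v=(q-p)/|pq|$. Rounding $(p,s)$ to $X$ gives a hub
$$z=p+tv+f,\qquad 0\le t\le\tfrac32,\qquad |f|=O(\varepsilon+\sqrt{\varepsilon t}).$$
If $t<\varepsilon$, then $|pz|=O(\varepsilon)$. Otherwise
$$|pz|\le t+\langle f,v\rangle+\frac{|f|^2}{2t},\qquad |zq|\le|pq|-t-\langle f,v\rangle+\frac{|f|^2}{2(|pq|-t)}.$$
In both cases $|pz|+|zq|\le|pq|+O(\varepsilon)$, which suffices after rescaling $\varepsilon$. ∎

### 3.1 Two tools

Identify the line $y=sx+c$ with $\ell=(s,c)$. Let $\chi_w$ be the uniform probability density on $[-w,w]^2$. For a point $p=(x,y)$ define
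$$K_w(p,\ell)=\iiint\chi_w\big((x',s'x'+c')-p\big)\,\chi_w\big((s',c')-\ell\big)\,dx'\,ds'\,dc'.$$
For $x,s\in[0,1]$ and $w\le1$, the definition gives:

- $0\le K_w\le1/w$;
- $K_w=0$ if $|y-sx-c|>5w$;
- $K_w=\Omega(1/w)$ if $|y-sx-c|\le w/2$.

The following is a version of the high–low inequality; see [6] for its history.

**Lemma 5.** Let $\mathcal P$ and $\mathcal L$ be finite multisets of points and lines with $x,s\in[0,1]$, and let $w\le1$. Suppose every $w\times w$ square contains at most $M_P$ of the points and at most $M_L$ of the pairs $(s,c)$. Then $I_w=\sum_{p,\ell}K_w(p,\ell)$ satisfies
$$|I_w-I_{w/2}|=O\big(w^{-3/2}\sqrt{|\mathcal P||\mathcal L|M_PM_L}\big).$$

*Proof.* Put $F_w=\sum_p\chi_w(\cdot-p)$ and $G_w=\sum_\ell\chi_w(\cdot-\ell)$. Then $I_w=\langle\mathcal RF_w,G_w\rangle$, where $\mathcal RF(s,c)=\int F(x,sx+c)\,dx$. We have $\|F_w\|_2^2=O(|\mathcal P|M_P/w^2)$ and $F_{w/2}\le4F_w$, and likewise for $G$.

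As distributions, $\partial_t\chi_t=-\operatorname{div}(z\chi_t(z)/t)$. Hence $f=F_w-F_{w/2}$ equals $\operatorname{div}V$ for a vector field with $|V|=O(wF_w)$. Plancherel's theorem in $c$ and a change of variables give
$$\int_{-2}^2\!\int|\mathcal Rf|^2\,dc\,ds=\int_{-2}^2\!\int|\hat f(-s\lambda,\lambda)|^2\,d\lambda\,ds=O\Big(\int\frac{|\hat f(\xi)|^2}{|\xi|}\,d\xi\Big).$$
The last expression is $O(\|f\|_2\|V\|_2)=O(w\|F_w\|_2^2)$. Cauchy–Schwarz now gives the required bound for $\langle\mathcal Rf,G_w\rangle$.

The remaining term $\langle\mathcal RF_{w/2},G_w-G_{w/2}\rangle$ is bounded in the same way, because the adjoint $\mathcal R^*G(x,y)=\int G(s,y-sx)\,ds$ has the same form. ∎

**Lemma 6.** Suppose every site of $\mathbb Z_{\ge0}^2$ is either terminal or has a prescribed integer step length $j\ge1$. A walk starts at the origin. From a nonterminal site $(a,b)$ it moves to $(a+j,b)$ or $(a,b+j)$, each with probability $1/2$. Suppose it always stays in $a+b\le U$, where $U\ge4$. Let $\pi(a,b)$ be the probability of visiting $(a,b)$. Then
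$$\sum_{(a,b)\text{ nonterminal}}\pi(a,b)^2=O(U/\log U).$$

*Proof.* Run two independent copies. Among the copies that have not stopped, always advance one with the smallest $a+b$. If both visit a nonterminal site, the first to arrive waits for the other, so some step starts with both at that site. Hence $\sum\pi^2$ is at most the expected number of steps that start with $z=0$, where
$$z=(a_1-b_1)-(a_2-b_2).$$

A step changes $z$ by $\pm j$ with equal probability. Let $K=\lfloor\log_4U\rfloor$ and
$$\Phi(z)=\sum_{i=0}^{K-1}\min(|z|,4^i)\le U.$$
At $z=0$, a step increases $\Phi$ by at least $K$.

In general, the expected change of $\min(|z|,\rho)$ is at least $-\min(j,\rho)$. By convexity or constancy, it is nonnegative unless $\big||z|-\rho\big|<j$. The terms with $\rho\le2j$ therefore lose at most $3j$ in total. A term with $\rho>2j$ can lose only if $\rho/2<|z|<3\rho/2$, which holds for at most one power of four. So the expected change of $\Phi$ is at least $-4j$.

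The step lengths of the two copies sum to at most $2U$. Therefore $K\sum\pi^2\le U+8U$. ∎

### 3.2 Proof of Theorem 4

Fix integers $m$ and $T\ge3m$, to be chosen in terms of $\eta$. Suppose there is a sequence of counterexamples with $\varepsilon\to0$. Decreasing $\varepsilon$ by a bounded factor only shrinks the serving relation, so we may assume $\varepsilon=\delta^T$ with $1/\delta$ an integer.

Write $A\lessapprox B$ for $A\le\delta^{-o(1)}B$ along the sequence, and $A\approx B$ if this holds in both directions. Then
$$\text{each element serves }\lessapprox\delta^\Gamma|X|\text{ elements, where }\Gamma=(\tfrac43+\eta)T.\tag{1}$$

**Partitions.** For integers $0\le a,b\le2T$, let $\mathcal B_{a,b}$ be the partition of $X$ according to:

- the grid interval of length $\delta^a$ containing $x$;
- the grid interval $[s_0,s_0+\delta^b)$ containing $s$;
- the grid interval of length $\delta^{a+b}$ containing $y-s_0x$.

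Let $\mathcal B'_{a,b}$ be its refinement by the grid interval of length $\delta^{b+m}$ containing $s$. Cells are always understood to be nonempty.

We may assume that, in each of these $K=O(1)$ partitions, all cells have the same size up to $\approx$. To see this, classify the elements by the dyadic sizes of their $K$ cells, and keep a largest class. It has at least $\theta|X|$ elements, where $\theta=(1+\log_2|X|)^{-K}$. In the $i$-th partition it meets only cells of original size in some range $[n_i,2n_i)$, and hence at most $|X|/n_i$ cells. Repeatedly delete any such cell with fewer than $\theta n_i/(2K)$ remaining elements. This removes at most $\theta|X|/2$ elements. The remaining set has the required uniformity and still satisfies (1).

Pass to a subsequence along which
$$|\mathcal B_{a,b}|\approx\delta^{-H(a,b)},\qquad|\mathcal B'_{a,b}|\approx\delta^{-H(a,b)-S(a,b)}$$
for constants $H(a,b)$ and $S(a,b)$. Each cell of $\mathcal B_{a,b}$ then meets $\approx\delta^{-S(a,b)}$ slope intervals of length $\delta^{b+m}$. So $0\le S\le m$. Also $S$ is nonincreasing in $a$, since $\mathcal B_{a+1,b}$ refines $\mathcal B_{a,b}$.

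Define
$$h(a,b)=H(a,b)-\tfrac43a-\tfrac53b,\qquad J(a,b)=S(a,b)-S(a+m,b).$$
Then $h(0,0)=0$ and $0\le J\le m$. Telescoping gives $\sum_{a<T}J(a,b)\le m^2$, so
$$\sum_{a,b<T}J(a,b)^2\le m^3T.\tag{2}$$

**Lemma 7.** If $a+2b\le T+2m+1$, at least one of the following holds.

(i) $h(a,b)\ge\eta T-4m$.

(ii) $a+2b<T$, and some integer $j$ with $m\le j\le r:=m+\lceil(T-a-2b)/2\rceil$ satisfies
$$\tfrac12\big(h(a+j,b)+h(a,b+j)\big)\le h(a,b)+J(a,b)+\tfrac32.$$

*Proof.* Fix a cell $Q$ of $\mathcal B_{a,b}$, so $|Q|\approx\delta^{H(a,b)}|X|$.

First suppose $a+2b\ge T$. Split $Q$ by the grid interval of length $\varepsilon$ containing $y-s_0x$. There are at most $\delta^{-b}$ parts. In each part an element with largest $x$ serves all elements, because
$$|e|\le\varepsilon+\delta^b(x'-x)\quad\text{and}\quad\delta^{2b}(x'-x)\le\delta^{a+2b}\le\varepsilon.$$
By (1), $\Gamma\le H(a,b)+b=h(a,b)+\frac43(a+2b)$. This gives (i).

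Now suppose that $a+2b<T$ and (ii) fails. Write $J=J(a,b)$ and
$$P_j=H(a+j,b)-H(a,b),\qquad L_j=H(a,b+j)-H(a,b).$$
The failure of (ii) says that
$$P_j+L_j-3j-3>2J\qquad(m\le j\le r).\tag{3}$$

*Rescaling.* Map the three intervals containing $x$, $y-s_0x$ and $s$ affinely onto $[0,1)$, and call the new coordinates $x,y,s$. This divides $e$ by $\delta^{a+b}$.

The cells of $\mathcal B_{a+j,b}$ in $Q$ now correspond to grid squares of side $\delta^j$ in the $(x,y)$-plane. If instead $(s,y-sx)$ ranges over a square of side $\delta^j$, then $s$ lies in $O(1)$ grid intervals of that length. For each of their left endpoints $s_1$, the value $y-s_1x$ varies by $O(\delta^j)$. Such elements therefore lie in $O(1)$ cells of $\mathcal B_{a,b+j}$.

So at scales $O(\delta^j)$, the points $(x,y)$ and the lines $(s,y-sx)$ of $Q$ satisfy
$$M_P\lessapprox\delta^{P_j}|Q|,\qquad M_L\lessapprox\delta^{L_j}|Q|.\tag{4}$$
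The lines are covered by $O(\delta^{-2m})$ squares of side $\delta^m$, so $L_m\le2m$. Then (3) gives $P_m>m+J$.

*Initial estimate.* Put $w_0=\delta^m$. Call the grid intervals of length $w_0$ for $x$ *columns*. A pair $(\omega,\omega')$ is *forward* if $\omega'$ lies at least two columns to the right of $\omega$.

Call the cells of $\mathcal B'_{a+m,b}$ in $Q$ *atoms*. They correspond to grid cubes of side $w_0$. There are $n_A\approx\delta^{-P_m-S(a+m,b)}$ atoms, each of size $\approx|Q|/n_A$.

Group the atoms into *tubes* according to the values of $s$ and $\lfloor(y-sx)/w_0\rfloor$ at their lower corners. A tube has at most one atom in each column, and there are $\lessapprox\delta^{-S(a,b)-m}$ tubes. The average number $\nu$ of atoms per tube therefore satisfies
$$\nu\gtrapprox\delta^{-(P_m-m-J)}\to\infty.$$
By Cauchy–Schwarz, at least $\nu n_A$ ordered pairs of atoms share a tube. At most $3n_A$ of these pairs lie in equal or adjacent columns, so at least $\nu n_A/3$ are forward.

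For each such forward pair, take any $\omega$ in the first atom and any $\omega'\in Q$ in the $(x,y)$-square of the second. Then $|e(\omega,\omega')|\le7w_0$. The pair $(\omega,\omega')$ determines both atoms, because they share a slope interval. The number of forward pairs obtained is thus
$$\gtrapprox\nu n_A\cdot\frac{|Q|}{n_A}\cdot\delta^{P_m}|Q|\gtrapprox\delta^{m+J}|Q|^2.$$
Let $I_w^+$ be the sum of $K_w(\text{point of }\omega',\text{line of }\omega)$ over all forward pairs in $Q$. We have shown that $I^+_{14w_0}\gtrapprox\delta^J|Q|^2$.

*Descent.* A pair with column indices $i,i'$ is forward exactly when $i+1<i'$. Group these pairs by the shortest dyadic interval of integers containing $i+1$ and $i'$. Each group is a product $U\times U'$, and each element lies in $O(\log(1/\delta))$ of the factors. Hence $\sum\sqrt{|U||U'|}\lessapprox|Q|$.

Apply Lemma 5 and (4) to each product. For $m\le j\le r$ and $\delta^{j+1}\le w\le14\delta^j$, we get
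$$|I_w^+-I_{w/2}^+|\lessapprox\delta^{(P_j+L_j-3j-3)/2}|Q|^2.$$
By (3), this is smaller than $\delta^J|Q|^2$ by a fixed power of $\delta$.

Halve $w$, starting at $14w_0$, until $w\le\delta^r/5$. This takes $O(\log(1/\delta))$ steps, so still $I_w^+\gtrapprox\delta^J|Q|^2$. Thus $\gtrapprox\delta^{J+r}|Q|^2$ forward pairs have $|e|\le\delta^r$.

In the original coordinates these pairs satisfy $x'-x\ge\delta^{a+m}$ and
$$|e|\le\delta^{a+b+r}\le\delta^{m+(T+a)/2}\le\sqrt{\varepsilon(x'-x)}.$$
So some element serves $\gtrapprox\delta^{J+r}|Q|$ elements. By (1),
$$\Gamma\le H(a,b)+J+r\le h(a,b)+\tfrac43T+3m,$$
which gives (i). ∎

To finish the proof of Theorem 4, run the walk of Lemma 6. It stops where (i) holds and otherwise uses a step length from (ii). It stays in $a+2b\le T+2m+1\le2T$ and takes at most $2T/m$ steps. Therefore
$$\eta T-4m\le\mathbb E\,h(\text{final site})\le\frac{3T}{m}+\sum_{\text{nonterminal}}\pi(a,b)J(a,b).$$
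Cauchy–Schwarz, Lemma 6 and (2) give
$$\eta\le\frac{4m}{T}+\frac3m+O\Big(\sqrt{m^3/\log T}\Big),$$
with an absolute implied constant. This is false when first $m$ and then $T$ are chosen large enough. Theorem 4 and Theorem 1(a) follow. ∎

## 4. The lower bound

The notation of this section is independent of Section 3.

### 4.1 Arithmetic

Fix $D=2^{L-1}\ge4$. Positive constants $c,C$ and implied constants may depend on $D$ and $d$.

Let $\beta_0=1,\beta_1,\dots,\beta_{D-1}$ be the square roots of the divisors of the product of the first $L-1$ primes. They are linearly independent over $\mathbb Q$, and their integer span $\mathcal O\subset\mathbb R$ is a ring. For $z=\sum z_k\beta_k$ put $\|z\|=\max|z_k|$, and let $\tau(z)=z_0$ be the normalised trace. Then
$$|z|\le C\|z\|,\qquad\|zz'\|\le C\|z\|\|z'\|,\qquad\tau(zz')=\sum_k\beta_k^2z_kz'_k.$$
The product of the $D$ conjugates of a nonzero $z\in\mathcal O$ is a nonzero integer, so
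$$|z|\ge c\|z\|^{1-D}.\tag{5}$$

Let $M$ be a large odd integer. Put
$$M_i=M^{2^{i-1}}\ \ (1\le i\le L),\qquad N=M_L=M^D,\qquad\Lambda=3N^3\sum_k\beta_k^2.$$

**Lemma 8.** For a suitable constant $C$, every real number is within $N^{7-3D}$ of the set
$$\mathcal Y=\{y\in\mathcal O:\ \Lambda\mid\tau(y),\ \|y-\tau(y)\|\le CN^3\}.$$

*Proof.* On $\mathbb R^{D-1}$ let $\ell(v)=\sum_{k\ge1}v_k\beta_k$. Schmidt's theorem on linear forms with $\mathbb Q$-independent real algebraic coefficients [11] states that, for every $\theta>0$,
$$|\ell(v)|\ge c_\theta\|v\|_\infty^{2-D-\theta}\quad\text{for all nonzero integer vectors }v.$$
So the convex body $\mathcal K=\{v:\|v\|_\infty\le H,\ |\ell(v)|\le H^{2-D}\}$ has first minimum $\Omega(H^{-\theta})$. Its volume is $\Omega(1)$. By Minkowski's second theorem [5], the product of its successive minima is $O(1)$, so its last minimum is $O(H^{D\theta})$. Hence every translate of $CH^{D\theta}\mathcal K$ contains an integer vector.

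Choose $H$ with $H^{1+D\theta}=N^3$. For $a\in[0,\Lambda]$, translate by $(a/\beta_1,0,\dots,0)$. We obtain an integer vector $v$ with $\|v\|_\infty=O(N^3)$ and $|\ell(v)-a|\le CH^{D\theta+2-D}$. For small fixed $\theta$ and large $M$, this is at most $N^{7-3D}$. Adding multiples of $\Lambda$ finishes the proof. ∎

### 4.2 A set with many unobstructed lines

Put $\mathcal Y_L=\mathcal Y$, and for $i<L$ put $\mathcal Y_i=\{y\in\mathcal O:\tau(y)=0,\ \|y\|<M_i^3/2\}$. Consider all digit strings $(x_i,y_i)_{i\le L}$ with
$$x_i\in\mathcal O,\qquad\|x_i\|<M_i/2,\qquad y_i\in M_i\tau(x_i^2)+\mathcal Y_i.$$
Put $u_i=\sum_{l>i}M_lx_l$. A string defines the point $(X,Y)\in\mathbb R^2$ with
$$X=\sum_iM_i^{6D}x_i,\qquad Y=\sum_iM_i^{6D}(y_i+2u_ix_i).$$
Its *type* is $u=u_0$.

By uniqueness of balanced digit expansions, the type determines all the $x_i$. The types are exactly the $N^{2D-1}$ elements $u\in M\mathcal O$ with $\|u\|<N^2/2$. We may thus write $X=X(u)$, and $|X(u)|\le CN^{6D+1}$.

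**Lemma 9.** Let $(X,Y)$ have type $u$, and let $s\in\mathcal O$ satisfy $\|s-u\|<M/2$. The point $(X',Y')$ of any other string satisfies
$$|Y'-Y-2s(X'-X)|\ge\max\big\{1,\sqrt{|X'-X|}\big\}.$$

*Proof.* The expression inside the absolute value is $\sum_lM_l^{6D}E_l$, where
$$E_l=y'_l-y_l+2(u'_l-s)x'_l-2(u_l-s)x_l\in\mathcal O.$$
Let $i$ be the largest index at which the strings differ. Then $E_l=0$ for $l>i$.

Write $s=u_i+M_ix_i+\sigma$. Since $M_{l+1}=M_l^2$,
$$\|\sigma\|\le\frac{M-1}2+\sum_{l<i}\frac{M_l(M_l-1)}2=\frac{M_i-1}2.$$
With $\xi=x'_i-x_i$, we have $E_i=y'_i-y_i-2(M_ix_i+\sigma)\xi$.

We claim that $E_i\ne0$. This is clear if $\xi=0$. Otherwise the integer
$$M_i\tau(\xi^2)-2\tau(\sigma\xi)=\sum_k\beta_k^2(M_i\xi_k^2-2\sigma_k\xi_k)$$
lies strictly between $0$ and $\Lambda$. It is congruent to $\tau(E_i)$ modulo $\Lambda$, which proves the claim.

Also $\|E_i-\tau(E_i)\|\le CM_i^3$. So either $|E_i|\ge1$ or $\|E_i\|\le CM_i^3$. In both cases, using (5),
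$$M_i^{6D}|E_i|\ge cM_i^{3D+3}.$$

For $l<i$ we have $M_l\le M_i^{1/2}$ and $\|u_l-s\|,\|u'_l-s\|\le M_i^2$. Hence $M_l^{6D}|E_l|\le CM_i^{3D+5/2}$. For large $M$, the whole sum therefore has absolute value at least $M_i^{3D+2}$. Finally, $|X'-X|\le CM_i^{6D+1}$. ∎

In particular, distinct strings give distinct points. A *cluster* consists of all points with given $u$ and $y_L$. It has diameter $O(N^{3D+3/2})$ and size
$$\mu=(N/M)^{3(D-1)}\in[N^{3D-6},N^{3D}].$$

### 4.3 Forced edges

Put
$$A=N^{3D+8},\qquad W=N^{6D+9},\qquad B=2W/A=2N^{3D+1}.$$
Let $\kappa_t=0$ for even $t$ and $\kappa_t=\sum_k\beta_k$ for odd $t$. *Column $t$* is the image of the set of Section 4.2 under
$$(X,Y)\mapsto(X+tW,\ Y+2\kappa_tX).$$
Call $s\in\mathcal O$ *free for $(t,u)$* if $\|s-u-\kappa_t\|<M/2$. Lemma 9 holds within column $t$ for every free $s$.

By Lemma 8, for all $t,u$ and every $h\in\mathbb Z$, column $t$ has a cluster of type $u$ whose second coordinates are within $A/4$ of $hA$. Choose one such cluster and index its points by $\iota\in\mathbb Z/\mu\mathbb Z$. Append further coordinates $z\in\mathbb Z^{d-2}$. We obtain distinct points of $\mathbb R^d$ with labels $(t,u,h,\iota,z)$.

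**Lemma 10.** Let $p=(t,u,h,\iota,z)$ and $q=(t+1,u',h',\iota',z')$, with $\|z-z'\|_\infty\le W$. Suppose some $s$ is free for both $(t,u)$ and $(t+1,u')$, and
$$\big|h'-h-2s\,(W+X(u')-X(u))/A\big|\le2.\tag{6}$$
If $\varepsilon\le N^{-6D-18}$, then $pq$ is an edge of every $(1+\varepsilon)$-spanner of every finite set of labelled points that contains $p$ and $q$.

*Proof.* The first coordinates of $p$ and $q$ differ by between $W/2$ and $2W$. By (6), the slope of $pq$ in the first two coordinates is within $5A/W=5N^{-3D-1}$ of $2s$. Since $|s|=O(N^2)$, the unit vector $v=(q-p)/|pq|$ has first coordinate at least $1/S$, where $S=CN^2$. So $|pq|\le2SW$.

We show that every other labelled point $w$ has excess $|pw|+|wq|-|pq|\ge1/(12S^3)$. This exceeds $\varepsilon|pq|$ for large $M$, which proves the lemma. By symmetry, assume that $w$ lies in a column $t'\le t$. With $a=w-p$, the excess is at least $|a|-\langle a,v\rangle$.

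If $t'<t$, the first coordinate of $a$ is at most $-W/2$. Then
$$|a|-\langle a,v\rangle=\frac{|a|}2\Big|\frac a{|a|}-v\Big|^2\ge\frac W{4S^2}.$$

Now let $t'=t$. Let $\Delta=O(N^{6D+1})$ be the absolute difference between the first coordinates of $w$ and $p$. Let $e$ be the distance from $w$ to the point of the line $pq$ with the same first coordinate. If $w$ and $p$ differ only in $z$, then $\Delta=0$ and $e\ge1$. Otherwise Lemma 9 gives $e\ge\max\{1,\sqrt\Delta\}-5N^{-3D-1}\Delta$. In both cases
$$e\ge\tfrac12\max\{1,\sqrt\Delta\}.$$
Hence $|a|\le S\Delta+e\le6Se^2$. The distance $\rho$ from $w$ to the line $pq$ is at least $e/S$. Thus
$$|a|-\langle a,v\rangle\ge\frac{\rho^2}{2|a|}\ge\frac1{12S^3}.\qquad∎$$

### 4.4 The forced graph has large tree-width

For $u'=u$, condition (6) reads $|h'-h-sB|\le2$. The values $s=u$ and $s=u+\beta_k$ are free for type $u$ in every column.

We define *moves* on labels with $t$ even. Each is a walk along two forced edges through column $t+1$. An edge "with $s=u$" has $h'-h=\lfloor uB\rfloor$. Coordinates not mentioned are unchanged.

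1. **Advance:** $(t,h)\mapsto(t+2,\ h+2\lfloor uB\rfloor)$. Use $s=u$ twice.
2. **Turn:** $u\mapsto u'=u-M\beta_k$, provided $u'$ is a type. Go out with $s=u-\frac{M-1}2\beta_k$, which is free at both ends, and return with $s=u'$. Rounding down in (6), $h$ changes by an integer of size $O(N^2B)$ that depends only on $u$ and $k$.
3. **Relabel:** add a fixed vector $(\iota_0,z_0)$ with $\|z_0\|_\infty\le W$ to $(\iota,z)$. Go out and back with $s=u$, making the change on the first edge.
4. **Shift:** $h\mapsto h+\lfloor\beta_kB\rfloor$ or $h\mapsto h+1$. Go out with height change $\lfloor uB\rfloor+\lfloor\beta_kB\rfloor$ or $\lfloor uB\rfloor+1$, and return with $s=u$. The outgoing edge satisfies (6) for $s=u+\beta_k$ or $s=u$, respectively.

We also allow the inverse moves. For each fixed move, both the middle vertex and the final vertex are injective functions of the starting vertex.

Fix an integer $R\ge1$. Let $P$ consist of all labels with
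$$0\le t<2R,\qquad|h|\le RN^6B,\qquad z\in[0,RW)^{d-2}.$$
Let $Z\subset P$ consist of those with $t$ even and $0\le h<RB$. Put $\gamma=d-2/3$. Since $|Z|=R^dN^{2D-1}B\mu W^{d-2}$, we have
$$|Z|\ge R^dN^{6D\gamma-6},\qquad|P|\le6N^6|Z|\le R^dN^{(6D+18)\gamma}.\tag{7}$$

**Routing.** We join every ordered pair of points of $Z$ by a walk. First correct $u$, one coordinate at a time, with at most $DN^2$ turns. Then correct $t$ with at most $R$ advances, and $(\iota,z)$ with at most $R$ relabellings. The remaining difference $\Delta$ in $h$ satisfies $|\Delta|\le RN^5B$.

By Lemma 8, choose $y=\sum n_k\beta_k\in\mathcal Y$ within $N^{7-3D}$ of $\Delta/B$. Then $\|y\|=O(RN^5)$ and
$$\Delta=\sum_kn_k\lfloor\beta_kB\rfloor+O(RN^5+N^8).$$
So $O(RN^8)$ shifts complete the walk. Throughout, $|h|=O(RN^5B)$, so the walk stays in $P$.

**Congestion.** The sequence of moves can be chosen to depend only on $\Delta$ and on the differences in $t,u,\iota,z$. Hence only $O(N^5|Z|)$ sequences occur, each of length $O(RN^8)$. By injectivity, a sequence, a position in the walk and the vertex at that position determine the whole walk. Each vertex therefore lies on $O(RN^{13}|Z|)$ of our $|Z|^2$ walks.

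**Conclusion.** Suppose a graph of tree-width $k$ contains these walks. Some bag of an optimal tree decomposition, of size at most $k+1$, leaves at most $|Z|/2$ points of $Z$ in each component when it is removed. This bag meets at least $|Z|^2/2$ of the walks. By (7),
$$k+1\ge\frac{c|Z|}{RN^{13}}\ge cR^{d-1}N^{6D\gamma-19}.$$

Given small $\varepsilon$ and $n\ge\varepsilon^{-\gamma}$, let $M$ be the largest odd integer with $N^{6D+18}\le1/\varepsilon$. Put $R=\lfloor(n\varepsilon^\gamma)^{1/d}\rfloor\ge1$. Then $|P|\le n$ by (7), and we add further labelled points to reach exactly $n$. By Lemma 10, every $(1+\varepsilon)$-spanner of this set has tree-width
$$\Omega\Big((n\varepsilon^\gamma)^{1-1/d}\,\varepsilon^{-\frac{6D\gamma-19}{6D+18}}\Big).$$
For $D$ large in terms of $d$ and $\eta$, this is $\Omega(n^{1-1/d}\varepsilon^{-\gamma/d+\eta})$. Theorem 1(b) follows. ∎

## 5. Near-linear time in the original range

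**Proposition 11.** For $1\le k\le n^{1-1/d}$, a bounded-degree spanner of tree-width at most $k$ and dilation $O(n/k^{d/(d-1)})$ can be computed in $O(n\log^dn)$ time.

*Proof.* We run the scheme of [3] with faster ingredients.

Arya and Smid [2] compute a 2-spanner in $O(n\log^dn)$ time with the following gap property. Its edges can be oriented and split into $O(1)$ classes so that any two edges $pq,p'q'$ in a class satisfy
$$\min(|pp'|,|qq'|)\ge c\min(|pq|,|p'q'|)$$
for a constant $c>0$. By packing, only $O(1)$ edges of length at least $r$ have an endpoint in any given ball of radius $r$. This implies bounded degree. By the lankiness criterion of Le and Than [9], it also implies that every $m$-vertex subgraph has a balanced separator of size $O(m^{1-1/d})$. So on $m$ points this spanner has tree-width $O(m^{1-1/d})$.

Let $F$ be a minimum spanning tree of the Arya–Smid spanner of $P$. Every edge on the $F$-path from $p$ to $q$ has length at most $2|pq|$. Put $m=\lfloor c'k^{d/(d-1)}\rfloor$ for a small constant $c'$. If $m=0$, return $F$.

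Otherwise choose between $1$ and $m$ edges whose removal splits $F$ into trees of at most $b=O(n/m)$ vertices. This is possible because $F$ has bounded degree. Let $R$ be the set of their endpoints. Run Kruskal's algorithm on $F$ with $R$ identified to one vertex. This gives a forest $F'$ on $P$ whose trees each have at most $b$ vertices and exactly one point of $R$. Return $F'$ together with the Arya–Smid spanner of $R$. The degree is bounded, and the tree-width is at most $k$ when $c'$ is small.

If the $F$-path from $p$ to $q$ lies in $F'$, its length is at most $2b|pq|$. Otherwise its first missing edge was rejected for closing a cycle, necessarily through the identified vertex. So $p$ reaches $R$ in $F'$ along at most $b$ edges, each of length at most $2|pq|$. The same holds for $q$. The two points of $R$ reached are at distance $O(b)|pq|$, and the spanner on $R$ joins them by a path of length $O(b)|pq|$. ∎

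## References

1. M. A. Abam, S. Har-Peled. New constructions of SSPDs and their applications. *Comput. Geom.* 45 (2012), 200–214.
2. S. Arya, M. Smid. Efficient construction of a bounded-degree spanner with low weight. *Algorithmica* 17 (1997), 33–54.
3. K. Buchin, C. Rehs, T. Scheele. Geometric spanners of bounded tree-width. SoCG 2025; arXiv:2412.06316.
4. K. Buchin, C. Rehs, T. Scheele. On (directed) width-parameters of geometric spanners. arXiv:2609.22082.
5. J. W. S. Cassels. *An Introduction to the Geometry of Numbers.* Springer, 1959.
6. A. Cohen, C. Pohoata, D. Zakharov. Lower bounds for incidences. arXiv:2409.07658.
7. D. Eppstein, H. Khodabandeh. On the edge crossings of the greedy spanner. SoCG 2021; arXiv:2002.05854.
8. H. Le, S. Solomon. Truly optimal Euclidean spanners. FOCS 2019; arXiv:1904.12042.
9. H. Le, C. Than. Greedy spanners in Euclidean spaces admit sublinear separators. *ACM Trans. Algorithms* 20(3) (2024); arXiv:2107.06490.
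10. C. Pohoata. The sharp exponent for the minimal distance problem. arXiv:2607.20422.
11. W. M. Schmidt. Simultaneous approximation to algebraic numbers by rationals. *Acta Math.* 125 (1970), 189–201.
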